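\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\CU}{\mathcal U(\Omega)}
\newcommand{\CR}{\mathcal R}
\newcommand{\CM}{\mathcal M}
\newcommand{\FM}{\mathfrak M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the precise boundary trace theorem\\
for $-\Delta u+u^q=0$ in the supercritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
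\maketitle

\begin{abstract}
We give a short proof of the theorem of Marcus and V\'eron on the precise
boundary trace of positive solutions of $-\Delta u+u^q=0$ in a bounded $C^2$
domain, for $q\ge (N+1)/(N-1)$. The same argument gives uniqueness among all
positive solutions, a later result of Marcus. It needs neither two-sided
capacitary estimates for maximal solutions nor Martin boundary theory for
Schr\"odinger operators.

\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Marcus et V\'eron sur
la trace au bord pr\'ecise, ainsi que du th\'eor\`eme d'unicit\'e de Marcus.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
La trace pr\'ecise est une bijection entre les solutions positives ou nulles de
$-\Delta u+u^q=0$ et les mesures $q$-parfaites sur le bord. Pour le voir, nous
montrons d'abord que toute solution est $\sigma$-mod\'er\'ee, au moyen d'un point
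fixe et d'une troncature logarithmique. Un lemme de localisation identifie
ensuite la trace avec la r\'egularis\'ee de la borne sup\'erieure des traces des
minorantes mod\'er\'ees. L'unicit\'e r\'esulte du th\'eor\`eme de Hahn--Banach.

\section{Introduction and statement of results}

This note concerns the description, by boundary data, of the nonnegative
solutions of
\begin{equation}\label{eq}
-\Delta u+u^q=0
\end{equation}
in a bounded $C^2$ domain $\Om\subset\mathbb R^N$, $N\ge2$. The set of these
solutions is denoted by $\CU$. Its nonzero elements are strictly positive.
We assume $q\ge q_c=(N+1)/(N-1)$ and write $q'=q/(q-1)$.

For $q<q_c$ such a description goes back to Le Gall \cite{LG} and to Marcus and
V\'eron \cite{MV1}. For $q_c\le q\le2$, Dynkin and Kuznetsov \cite{DK,Ku}
classified the $\sigma$-moderate solutions by a probabilistic fine trace.
Mselati \cite{Ms} ($q=2$) and Dynkin \cite{Dy} ($q\le 2$) then showed that there
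are no other solutions. Marcus and V\'eron \cite{MV4,MV5} introduced the precise
trace and classified the $\sigma$-moderate solutions for all $q\ge q_c$. Their
proof rests on the two-sided capacitary estimates of \cite{MV3}, which show that
maximal solutions are $\sigma$-moderate. Finally Marcus \cite{Ma}, using that
theory and Ancona's results \cite{An}, proved that every solution is
$\sigma$-moderate.

We proceed in the opposite order. Marcus's theorem is proved first, by a direct
argument, and the trace is then read off from the moderate solutions lying
below $u$.

\medskip\noindent\emph{Notation.}
(a) Put $\rho(x)=\dist(x,\bd)$, $\Om'_\beta=\{x\in\Om:\rho(x)>\beta\}$ and
$\Sigma_\beta=\partial\Om'_\beta$. Let $\beta_0>0$ be small, and for
$\rho(x)<\beta_0$ let $\sigma(x)$ be the boundary point nearest to $x$. For
$Q\subset\bd$ put
\[
\Sigma_\beta(Q)=\{x\in\Sigma_\beta:\sigma(x)\in Q\},\qquad
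T(Q)=\bigcup_{0<\beta<\beta_0}\Sigma_\beta(Q).
\]
The solution of \eqref{eq} in $\Om'_\beta$ with boundary data
$u\chi_{\Sigma_\beta(Q)}$ is written $u^Q_\beta$.

(b) A subset of $\bd$ is \emph{null} if its Bessel capacity $C_{2/q,q'}$ is zero.
The words \emph{$q$-open} and \emph{$q$-closed} refer to the fine topology of this
capacity, and $\tilde E$ is the fine closure of $E$. Measures are nonnegative
Borel measures on $\bd$, possibly infinite. A measure is \emph{diffuse} if it
vanishes on null sets, and $\FM$ is the set of finite diffuse measures. Every
$q$-open set is Borel up to a null set, so diffuse measures are defined on it.
When a general measure is evaluated on a $q$-open set, that set is understood to
be Borel. The \emph{regularization} of a diffuse measure $m$ is
\[
\bar m(A)=\inf\{m(Q):\ A\subset Q,\ Q\ q\text{-open}\}.
\]

(c) A solution is \emph{moderate} if it has a harmonic majorant, and
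\emph{$\sigma$-moderate} if it is an increasing limit of moderate solutions. The
moderate solutions are the solutions $u_\tau$ with boundary trace
$\tr u_\tau=\tau\in\FM$. The largest solution below $u+v$ is $u\oplus v$. For
$E\subset\bd$ put
\[
U_E=\sup\{u_\tau:\ \tau\in\FM\text{ is concentrated on }E\}.
\]
If $F$ is $q$-closed, $U_F$ is the maximal solution vanishing on
$\bd\setminus F$. This is proved at the end of Section~\ref{s:trace} and is not
used before.

\medskip
The first two theorems define the trace.

\begin{theorem}\label{t1}
Let $u\in\CU$ and $\xi\in\bd$. Exactly one of the following holds.

{\rm(a)} For every $q$-open $Q\ni\xi$,
$\ \lim_{\beta\to0}\int_{\Sigma_\beta(Q)}u\,dS=\infty$ and
$\int_{T(Q)}u^q\rho\,dx=\infty$.

{\rm(b)} For some $q$-open $Q\ni\xi$, this limit exists and is finite, and
$\int_{T(Q)}u^q\rho\,dx<\infty$.
\end{theorem}

The points satisfying (a) form the singular set $\mathcal S(u)$. The others form
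the regular set $\CR(u)$.

\begin{theorem}\label{t2}
Let $u\in\CU$. Then $\CR(u)$ is $q$-open, and there is a unique diffuse measure
$\mu_0$, concentrated on $\CR(u)$, whose regularization $\mu$ has the following
property. Each $\xi\in\CR(u)$ lies in a $q$-open set $Q$ such that
$\tilde Q\subset\CR(u)$, $\mu(\tilde Q)<\infty$, and
\[
u^Q_\beta\to w\ \text{ locally uniformly},\qquad w\text{ is moderate},\qquad
(\tr w)\chi_Q=\mu\chi_Q .
\]
Moreover $\mu$ is a Borel measure, it is outer regular for the fine topology, and
it is diffuse on every $q$-open set on which it is bounded.
\end{theorem}

The \emph{precise trace} $\tr u$ is the measure equal to $\mu(A)$ on Borel sets
$A\subset\CR(u)$ and to $\infty$ on all other Borel sets. A measure $\nu$ is
\emph{$q$-perfect} if it is outer regular for the fine topology and
$\nu(Q)=\nu(Q\setminus A)$ whenever $Q$ is $q$-open and $A$ is a null Borel set.

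\begin{theorem}\label{t3}
A measure $\nu$ is the precise trace of some $u\in\CU$ if and only if it is
$q$-perfect. In that case let $\mathcal F_\nu$ be the family of $q$-open sets of
finite $\nu$-measure, and let $F=\bd\setminus\bigcup_{Q\in\mathcal F_\nu}Q$. Then
$\nu$ is the precise trace of
\begin{equation}\label{U}
U=v\oplus U_F,\qquad v=\sup\{u_{\nu\chi_Q}:Q\in\mathcal F_\nu\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t4}
If $\nu$ is $q$-perfect, the solution \eqref{U} is $\sigma$-moderate and is the
only element of $\CU$ with precise trace $\nu$. In particular it is the maximal
solution, and the unique $\sigma$-moderate solution, with this trace.
\end{theorem}

These are the four theorems of \cite{MV4}, with the uniqueness statement
strengthened as in \cite{Ma}. We derive them from the main result of \cite{Ma},
which we prove in Section~\ref{s:mod} without using capacities.

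\begin{theorem}\label{t5}
Every $u\in\CU$ is $\sigma$-moderate.
\end{theorem}

Several of our tools come from earlier work. Studying a solution through a
Schr\"odinger operator with potential $u^{q-1}$ is the method of \cite{DK,Ma,AM}.
Test functions raised to the power $2q'$ are used in \cite{BP,MV2}. The
regularization $\bar m$, and the splitting of a thin set into annuli, appear in
\cite{MV5}. Our use of the Hahn--Banach theorem is modelled on the approximation
of diffuse measures in \cite{FP,BP}; see also \cite[Section 2]{AM}. The main new
ingredient, as far as we know, is the fixed point construction of
Section~\ref{s:mod}, together with the estimate in Lemma~\ref{l:grad}.

Section~\ref{s:pre} lists the results that we quote. They concern linear elliptic
equations, capacities, the Keller--Osserman bound and moderate solutions. No
result about the boundary behavior of non-moderate solutions is assumed.
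Section~\ref{s:loc} treats maximal solutions and localization, and
Section~\ref{s:trace} contains the proofs of Theorems \ref{t1}--\ref{t4}.

\section{Moderate solutions and the $q$-fine topology}\label{s:pre}

Fix $\psi\in C_c^\infty(\Om)$ with $\psi\ge0$, $\psi\not\equiv0$, and put
$\av u=\int u\psi\,dx$. We take $\beta_0$ so small that $\rho$ is $C^2$ on
$\{\rho\le4\beta_0\}$ and $\supp\psi\subset\Om'_{4\beta_0}$. Put $n=N-1$.

The letter $D$ stands for $\Om$ or for $\Om'_\beta$, $0<\beta<\beta_0$, and $d$ is
the distance to $\partial D$. These domains are uniformly $C^2$. Unless otherwise
indicated, the positive constants $c,C$ depend only on $\Om,q,\psi$. The Green and
Poisson kernels of $D$ satisfy
\begin{equation}\label{ker}
G_D(x,z)\le C\,d(x)\min\Big\{\frac1{|x-z|^{n}},\frac{d(z)}{|x-z|^{N}}\Big\},
\qquad P_D(x,y)\approx\frac{d(x)}{|x-y|^{N}} .
\end{equation}
The corresponding operators are $\GG_D,\PP_D$, and the index is omitted when
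$D=\Om$. The function $\phi=\GG_D[\psi]$ satisfies $\phi\approx d$ and
$|\dn\phi|\approx1$, where $\mathbf n$ is the outer normal. Outside
Section~\ref{s:mod}, $\phi$ refers to $D=\Om$. We use Green's formula in the form
\begin{equation}\label{green}
\int_D(\varphi\Delta z-z\Delta\varphi)\,dx=-\int_{\partial D}\dn\varphi\,d\tau ,
\end{equation}
where $z=\PP_D[\tau]-\GG_D[\Delta z]$ and $\varphi$ is the Green potential of a
bounded function.

\medskip\noindent\emph{Solutions} (see \cite{MV2,MVb}).
By the Keller--Osserman estimate, a nonnegative subsolution in a ball of radius
$r$ is at most $Cr^{-2/(q-1)}$ at the center. Hence solutions in $D$ satisfy
$u^{q-1}\le Cd^{-2}$ and $\av u\le C$. They obey a uniform Harnack inequality in
the balls $B(x,d(x)/2)$, and they form a compact set for locally uniform
convergence. The supremum of an upward directed family of solutions is a
solution, and it is the limit of an increasing sequence from the family.

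The solution $u_\tau$, $\tau\in\FM$, is characterized by
$u_\tau+\GG[u_\tau^q]=\PP[\tau]$. One has $u_\tau\in L^q(\Om,\phi\,dx)$ and
$\int_{\Sigma_\beta}u_\tau\,dS\to\tau(\bd)$. The map $\tau\mapsto u_\tau$ is
subadditive and continuous along increasing sequences, and $u_\tau\le u_\lambda$
if and only if $\tau\le\lambda$. For $u\in\CU$ the set
\[
\CM(u)=\{\tau\in\FM:u_\tau\le u\}
\]
is upward directed. Indeed, if $\tau,\lambda\in\CM(u)$, the least solution above
$\max(u_\tau,u_\lambda)$ lies below both $u$ and $\PP[\tau+\lambda]$.

\medskip\noindent\emph{Capacity.}
Put $\|f\|=(\int_\Om|f|^{q'}\phi\,dx)^{1/q'}$ and define
\[
Z_f(x)=\frac{\GG[f\phi](x)}{\phi(x)}\quad(x\in\Om),\qquad
Z_f(y)=\frac1{|\dn\phi(y)|}\int_\Om P(z,y)f\phi\,dz\quad(y\in\bd).
\]
For measures $\tau$, the norm of $\PP[\tau]$ in $L^q(\Om,\phi\,dx)$ is comparable
to the norm of $\tau$ in $W^{-2/q,q}(\bd)$; see \cite{MV2} and Verbitsky's
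appendix to \cite{Dy}. When it is finite, $\tau$ is said to have \emph{finite
energy}. By duality \cite[Chapter 2]{AH}, $C_{2/q,q'}$ is therefore comparable to
\[
\Capa(E)=\inf\{\|f\|^{q'}:\ f\ge0,\ Z_f\ge1\text{ on }E\}.
\]
This set function is countably subadditive. Every Borel set that is not null
carries a nonzero element of $\FM$. Every element of $\FM$ is an increasing limit
of measures of finite energy \cite{FP,BP}. On $\bd$, the function $Z_f$ is lower
semicontinuous if $f\ge0$, and quasi-continuous if $\|f\|<\infty$.

\medskip\noindent\emph{Fine topology.}
Let $R=2\operatorname{diam}\Om$ and $J(r)=\int_r^Rt^{1-n(q-1)}dt$. Then
$J(0+)=\infty$ because $q\ge q_c$, and $J(\delta r)\le C_\delta J(r)$ for
$0<\delta<1$, $r\le R/2$. By \eqref{ker} and H\"older's inequality,
\begin{equation}\label{far}
Z_f(y)\le C\|f\|J(r)^{1/q}\qquad\text{if }y\in\bd\text{ and }f=0\text{ in }B(y,r).
\end{equation}
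Define $r_k$ by $J(r_k)=2^k$. A set $E$ is \emph{thin} at $\xi$ if
$\int_0^R\Capa(E\cap B(\xi,r))^{q-1}r^{1-n(q-1)}dr<\infty$, that is, if
\begin{equation}\label{thin}
\sum_k2^k\Capa\big(E\cap B(\xi,r_k)\big)^{q-1}<\infty .
\end{equation}
A set is $q$-open if its complement is thin at each of its points. In particular
it stays $q$-open when a null set is removed. A set is \emph{quasi-closed} if it
becomes closed after removal of open sets of arbitrarily small capacity, and
\emph{quasi-open} if its complement is quasi-closed. We quote three facts from
\cite[Sections 6.4, 6.5]{AH}.
\begin{itemize}
\item[(F1)] $\tilde E$ consists of $E$ and the points at which $E$ is not thin.
\item[(F2)] A $q$-closed set is quasi-closed. If $E$ is quasi-closed, then
$\tilde E\setminus E$ is null.
\item[(F3)] Any union of $q$-open sets is, up to a null set, the union of
countably many of them.
\end{itemize}

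\begin{lemma}\label{l:reg}
If $m$ is diffuse, then $\bar m$ is a $q$-perfect measure. If $Q$ is $q$-open,
then $\bar m(Q)=m(Q)$; if moreover $m(Q)<\infty$, then $\bar m\chi_Q=m\chi_Q$.
\end{lemma}

\begin{proof}
The set function $\bar m$ is an outer measure. It is additive on sets at positive
distance, since these have disjoint open neighborhoods. Hence Borel sets are
$\bar m$-measurable. Clearly $\bar m\ge m$, with equality on $q$-open sets, and
this gives the last assertion. If $A$ is null, then $Q\setminus A$ is $q$-open and
has the same $m$-measure as $Q$. Finally, a $q$-open neighborhood of a Borel set
can be made Borel by deleting a null set disjoint from that set.
\end{proof}

\begin{lemma}\label{l:conc}
If $\tau\in\FM$ is concentrated on a $q$-open set $Q$, then, as $\beta\to0$,
\[
\int_{\Sigma_\beta(\bd\setminus Q)}\PP[\tau]\,dS\to0,\qquad
\int_{\Sigma_\beta(Q)}u_\tau\,dS\to\tau(Q).
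\]
\end{lemma}

\begin{proof}
Let $E=\bd\setminus Q$, $y\in Q$ and $S=\bd\cap B(y,r)$. By \eqref{ker},
\begin{equation}\label{Pchi}
\PP[\chi_S](z)\le C\min\{1,r^n|z-y|^{-n}\},
\end{equation}
so $\int\PP[\chi_S]^q\phi\le Cr^{nq}J(r)$. If $f\ge 0$ and $Z_f\ge1$ on $E\cap S$,
H\"older's inequality gives $|E\cap S|\le\int_SZ_f\,dS\le C\|f\|r^nJ(r)^{1/q}$. Thus
\[
r^{-n}|E\cap S|\le C\big(\Capa(E\cap S)^{q-1}J(r)\big)^{1/q},
\]
which tends to $0$ with $r$ by \eqref{thin}. So $E$ has density zero at $y$, and
\[
\int_{\Sigma_\beta(E)}P(x,y)\,dS(x)\le C\int_E\frac{\beta\,dS(y')}{(\beta+|y'-y|)^N}\to0 .
\]
These integrals are uniformly bounded, so we may integrate with respect to $\tau$.
The second limit follows because $u_\tau\le\PP[\tau]$.
\end{proof}

\section{Approximation by moderate solutions}\label{s:mod}

Let $g=\GG_D[\Phi]$ with $\Phi$ bounded, and let $\zeta=g/\phi$. For $H\in C^2$,
\begin{equation}\label{chain}
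\Delta\big(\phi H(\zeta)\big)=H'(\zeta)\Delta g-\big(H(\zeta)-\zeta H'(\zeta)\big)\psi
+\phi H''(\zeta)|\nabla\zeta|^2 .
\end{equation}
Since $g,\phi\in C^{1,3/4}(\bar D)$, we have $\zeta\in C(\bar D)$ and
$|\nabla\zeta|=O(d^{-1/4})$. So the right side of \eqref{chain} is bounded, and
$\phi H(\zeta)$ is admissible in \eqref{green}, with normal derivative
$H(\zeta)\dn\phi$. From now on $s=2q'-1$.

\begin{lemma}\label{l:hardy}
With this notation, $\|\zeta\|_{W^{1,s}(D)}\le C\|\Phi\|_{L^s(D)}$.
\end{lemma}

\begin{proof}
For $1<p<\infty$ we have $\|g\|_{W^{2,p}}\le C_p\|\Phi\|_{L^p}$, so only a
neighborhood of $\partial D$ matters. There we use $C^2$ charts in which $d=x_N$.
Then $g/d=\int_0^1\partial_Ng(x',tx_N)\,dt$. Since $\int_0^1t^{-1/p}dt<\infty$,
Minkowski's inequality bounds $g/d$ in $W^{1,p}$ by $C_p\|\Phi\|_{L^p}$. The same
bound applied to $\phi$, with $p>\max(N,s)$, shows that multiplication by $d/\phi$
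is bounded on $W^{1,s}$.
\end{proof}

\begin{lemma}\label{l:grad}
Let $D=\Om'_\beta$, and let $v\in C(\bar D)$ be a nonnegative solution in $D$. Put
$\kappa=(q+1)/2$ and $V=\kappa v^{q-1}$. Let $g$ solve $-\Delta g+Vg=\psi$ in $D$,
$g=0$ on $\partial D$, and put $\zeta=g/\phi$. Then $0<\zeta\le1$ on $\bar D$,
$\zeta\ge c$ on $\supp\psi$, and
\[
\int_{\partial D}v\zeta\,dS+\int_D\phi\zeta\big(V^{q'}+|\nabla\log\zeta|^{2q'}\big)dx\le C .
\]
\end{lemma}

\begin{proof}
The bounds on $\zeta$ follow from the maximum principle, Hopf's lemma and
$V\le Cd^{-2}$. By \eqref{green},
\[
(\kappa-1)\int_Dv^qg+\int_{\partial D}v\zeta|\dn\phi|\,dS=\av v\le C .
\]
As $\kappa>1$, only the gradient term remains to be estimated.

Put $b=d|\nabla\log\zeta|$. We have $|\Delta g|\le Cd^{-2}g$, and likewise for
$\phi$. So Harnack's inequality and interior gradient estimates give $b\le C$. We
claim that for every $\delta>0$
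\begin{equation}\label{small}
b^2\le\delta b+C_\delta(d^2V+d).
\end{equation}
It suffices to show that $b_j(x_j)\to0$ for any sequence of data $D_j,v_j$ and
points $x_j$ at which $d_j^2V_j+d_j\to0$.

Translate, rotate and dilate so that $x_j$ becomes $e_N$ and its nearest boundary
point becomes $0$. Normalize $g_j(e_N)=1$. The domains converge to the half-space
$\{x_N>0\}$. The rescaled potentials tend to $0$ locally uniformly there, by
Harnack's inequality for $v_j$. Fix a ball $B$ centered at $0$, and let $j$ be
large. Harnack chains give $g_j\le C_Bd_j^{-K}$ in $2B$ for some fixed $K$.
Extended by zero, $g_j$ is subharmonic in $2B$. The mean value inequality for
nonnegative subharmonic functions holds with any positive exponent. With the
exponent $1/(2K)$ it gives $g_j\le C_B$ in $B$; this is the classical Carleson
estimate. An exterior ball barrier now gives $g_j\le C_Bd_j$ in $\frac12B$.

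Hence every subsequential limit of $g_j$ is a positive harmonic function in the
half-space which vanishes on its boundary and equals $1$ at $e_N$. It must be
$x_N$. The convergence is locally $C^1$, so $\nabla\log g_j(e_N)\to e_N$. The same
argument with $V=0$ applies to $\phi_j$. Thus $b_j(x_j)\to0$, and \eqref{small}
follows.

Now put $\omega=\zeta^{1/s}$. By \eqref{chain} and \eqref{small},
\[
|\Delta(\phi\omega)|\le C\omega d\,(V+|\nabla\log\zeta|^2)+C
\le C\delta|\nabla\omega|+C_\delta(\omega dV+1).
\]
Apply Lemma~\ref{l:hardy} to $\phi\omega$. It shows that $\|\nabla\omega\|_{L^s}$
is finite, and for small $\delta$ the term containing this norm can be absorbed.
Therefore
\[
\int_D\zeta|\nabla\log\zeta|^s\le C+C\int_D\zeta(dV)^s
=C+C\int_D\zeta d\,V^{q'}(d^2V)^{q'-1}\le C .
\]
Since $b\le C$ and $s+1=2q'$, we have
$\phi|\nabla\log\zeta|^{2q'}\le C|\nabla\log\zeta|^s$. This completes the proof.
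\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\epsilon>0$ be small and let $D=\Om'_\beta$. For $h\in C(\partial D)$ with
$0\le h\le u$, let $v\le u$ be the solution in $D$ with boundary values $h$, and
let $V,\zeta$ be as in Lemma~\ref{l:grad}. Consider the map
\[
h\longmapsto u\,\min\{1,(2\zeta/\epsilon-1)_+\}\big|_{\partial D}.
\]
It sends the convex set $\{0\le h\le u\}$ into itself. It is continuous and
compact, since $g$ depends continuously on $h$ and stays bounded in
$C^{1,3/4}(\bar D)$. Let $h$ be a fixed point, given by Schauder's theorem. On
$\partial D$ we then have
\begin{equation}\label{fix}
v=0\ \text{ where }\zeta\le\epsilon/2,\qquad v=u\ \text{ where }\zeta\ge\epsilon .
\end{equation}
The first property and Lemma~\ref{l:grad} give $\int_{\partial D}h\,dS\le C/\epsilon$.

We use the second property to estimate $w=u-v$. The quantity $\Delta w=u^q-v^q$ is
at least $qv^{q-1}w$, and also at least $w^q$. Taking a convex combination,
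\begin{equation}\label{sub}
\Delta w\ge Vw+(1-\kappa/q)w^q ,
\end{equation}
where $\kappa/q<1$. Put
\[
L=\log(1/\epsilon),\qquad \ell(t)=(1+L^{-1}\log t)_+,\qquad H(t)=t\,\ell(t)^{2q'} .
\]
Then $H\in C^2$ and $H=0$ on $(0,\epsilon]$. Since $2q'-2=2q'/q$, on $(0,1]$ we have
\[
H'\ge\ell^{2q'},\qquad |tH'-H|+t^2|H''|\le CL^{-1}t\,\ell^{2q'/q}.
\]
Let $\varphi=\phi H(\zeta)$, and write $\ell$ for $\ell(\zeta)$. By \eqref{chain},
\[
\Delta\varphi\le V\varphi-\psi\ell^{2q'}
+CL^{-1}\phi\zeta\,\ell^{2q'/q}\big(V+|\nabla\log\zeta|^2\big).
\]
By \eqref{fix}, $w\,\dn\varphi=0$ on $\partial D$, so
$\int\varphi\Delta w=\int w\Delta\varphi$. With \eqref{sub} this gives
\[
\int_Dw\psi\ell^{2q'}+c\int_D\phi\zeta\,w^q\ell^{2q'}
\le CL^{-1}\int_D\phi\zeta\,w\,\ell^{2q'/q}\big(V+|\nabla\log\zeta|^2\big).
\]
For small $\epsilon$ we have $\ell\ge1/2$ on $\supp\psi$. Young's inequality and
Lemma~\ref{l:grad} therefore yield $\av{u-v}\le CL^{-q'}$.

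Let $\beta\to0$ with $\epsilon$ fixed. The harmonic majorants $\PP_D[h]$ of $v$ are
locally bounded, because $\int h\,dS\le C/\epsilon$. Along a subsequence, $v$ thus
converges to a moderate solution $u_\tau\le u$ with
\[
\av{u-u_\tau}\le C\big(\log(1/\epsilon)\big)^{-q'} .
\]
As $\CM(u)$ is directed, $u'=\sup_{\tau\in\CM(u)}u_\tau$ is a $\sigma$-moderate
solution. It satisfies $u'\le u$ and $\av{u-u'}=0$. By the strong maximum
principle, $u'=u$.
\end{proof}

\section{Maximal solutions and localization}\label{s:loc}

The sets $E$ below are Borel up to null sets. Clearly $U_E$ is increasing and
countably subadditive in $E$. If $\tau$ is concentrated on $E$, then $u_\tau$,
extended by zero, is a subsolution in $\mathbb R^N\setminus\bar E$. Hence
\begin{equation}\label{KO}
U_E(x)\le C\dist(x,E)^{-2/(q-1)} .
\end{equation}
By a barrier argument, $U_E$ vanishes continuously on $\bd\setminus\bar E$.

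\begin{lemma}\label{l:test}
Let $0\le f\le a\rho^{-2}$, $\|f\|<\infty$ and $Z=Z_f$. Let
$\theta\in C^2(\mathbb R;[0,1])$ be constant on $(-\infty,\frac14]$ and on
$[1,\infty)$, and put $\eta=\theta(Z)^{2q'}$. Then
$|\{x\in\Om:Z>\frac14\}|\le C\|f\|^{q'}$, and every moderate solution $u$, with
trace $\tau$, satisfies
\[
\Big|\int_\Om(u^q\phi+u\psi)\eta\,dx-\int_{\bd}\eta|\dn\phi|\,d\tau\Big|
\le\frac12\int_\Om u^q\phi\eta\,dx+C\|f\|^{q'} .
\]
Here $C$ depends also on $a$ and $\theta$.
\end{lemma}

\begin{proof}
We may assume that $f$ has compact support. Indeed, the potentials of
$f\chi_{\{\rho>1/j\}}$ increase to $Z$ on $\bar\Om$, and dominated convergence
applies. By Lemma~\ref{l:hardy},
\[
\|Z\|_{W^{1,s}}^s\le C\int f^{q'}\phi\,(f\phi^2)^{q'-1}\le C\|f\|^{q'} ,
\]
which gives the first assertion. Since $\phi Z\ge0$ and
$|\Delta(\phi Z)|\le C/\rho$, interior estimates give $\rho|\nabla Z|\le C(1+Z)$.
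Hence $\int_{\{Z\le1\}}\phi|\nabla Z|^{2q'}\le C\|f\|^{q'}$.

The function $H=\theta^{2q'}$ satisfies $|H'|+|H''|\le CH^{1/q}\chi_{(1/4,1)}$. By
\eqref{green} and \eqref{chain}, the quantity to be estimated is
\[
\Big|\int u\big(\phi H''(Z)|\nabla Z|^2+H'(Z)(Z\psi-f\phi)\big)\Big|
\le C\int_{\{1/4<Z<1\}}u\,\eta^{1/q}\big(|\nabla Z|^2+1+f\big)\phi .
\]
Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{l:cap}
$\av{U_E}\le C\Capa(E)$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $Z_f\ge1$ on $E$. We first replace $f$ by a function to which
Lemma~\ref{l:test} applies. Choose $\gamma>0$ such that every ball $B(y,t)$, with
$y\in\bd$ and $t\le R$, contains a ball $W(y,t)\subset\Om$ of radius $\gamma t$ on
which $\rho\ge\gamma t$. Put
\[
\hat f(x)=\rho(x)^{-N-2}\int_{\Om\cap B(x,2\rho(x)/\gamma)}f\rho^2\,dz,\qquad
f_1=\min(\hat f,\rho^{-2}).
\]
For fixed $z$, the integral of $\rho(x)^{-N-1}$ over
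$\{x:|x-z|<2\rho(x)/\gamma\}$ is at most $C/\rho(z)$. So Jensen's inequality and
Fubini's theorem give $\|\hat f\|\le C\|f\|$.

For $y\in E$ put $t_j=2^{-j}R$ and $a_j=t_j^{-N}\int_{\Om\cap B(y,t_j)}f\rho^2$. By
\eqref{ker}, $\sum_ja_j\ge cZ_f(y)\ge c$. On $W(y,t_j)$ we have
$f_1\ge t_j^{-2}\min(a_j,1)$, and these balls have bounded overlap. Hence
$Z_{f_1}(y)\ge c\sum_j\min(a_j,1)\ge c$. A fixed multiple $f_2$ of $f_1$ thus
satisfies
\[
f_2\le C\rho^{-2},\qquad \|f_2\|\le C\|f\|,\qquad Z_{f_2}\ge1\text{ on }E.
\]

Apply Lemma~\ref{l:test} to $f_2$, with $\theta(0)=1$ and $\theta(1)=0$. If $\tau$
is concentrated on $E$, the boundary integral vanishes. Since $u_\tau\psi\le C$,
\[
\av{u_\tau}\le\int u_\tau\psi\eta+C|\{Z_{f_2}>\tfrac14\}|\le C\|f\|^{q'} .\qedhere
\]
\end{proof}

\noindent\emph{Remark.} In Section~\ref{s:pre} we quoted the theorem that traces of
moderate solutions are diffuse. This theorem is also a consequence of the above,
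since Lemma~\ref{l:test} does not use it. Take $E$ null, $\theta(0)=0$,
$\theta(1)=1$, and let $\|f_2\|\to0$; the inequality gives $\tau(E)=0$.

\begin{lemma}\label{l:lin}
There is a constant $c_0\in(0,\frac14)$ with the following property. For every
$w\in\CU$ there is $f$ such that $0\le f\le qw^{q-1}$ and
\[
\|f\|^{q'}+\int_{\{Z_f\le1/2\}}w^q\phi\,dx\le C\av w .
\]
Moreover, if $A=\{y\in\bd:Z_f(y)\le c_0\}$, then $Z_f\le\frac12$ on $T(A)$, and
\begin{equation}\label{L1}
\int_{\Sigma_\beta(A)}(w-v)\,dS\le C\av{w-v}\qquad
\text{for }v\in\CU,\ v\le w,\ 0<\beta<\beta_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=qw^{q-1}$, and let $g_\beta$ solve $-\Delta g_\beta+Vg_\beta=\psi$ in
$\Om'_\beta$ with zero boundary values. As $\beta\downarrow0$, $g_\beta$ increases
to a function $g$ with $g+\GG[Vg]=\phi$. Put $f=Vg/\phi$, so that $Z_f=1-g/\phi$ in
$\Om$. By \eqref{green},
\begin{equation}\label{lin}
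\av{w-v}=\int_{\Om'_\beta}\big(V(w-v)-w^q+v^q\big)g_\beta\,dx
+\int_{\Sigma_\beta}(w-v)|\dn g_\beta|\,dS .
\end{equation}
Both integrands are nonnegative, the first by convexity. Taking $v=0$ we get
$(q-1)\int w^qg\le\av w$, and the first estimate follows.

Let $x\in\Sigma_\beta$ and $y=\sigma(x)$. By \eqref{ker}, both $G(x,z)/\phi(x)$ and
$P_{\Om'_\beta}(z,x)$ are at most $Ck(z)$, where
\[
k(z)=\min\{|x-z|^{-n},\rho(z)|x-z|^{-N}\}.
\]
Outside $B(x,\beta/2)$ we have $k\le CP(\cdot,y)$. Inside this ball, $Vg$ is
comparable to a constant by Harnack's inequality, and $k$ and $P(\cdot,y)$ both
have integral comparable to $\beta$. Hence $\int kVg\le CZ_f(y)$. It follows that
$Z_f(x)\le CZ_f(y)$ and
\[
|\dn g_\beta(x)|=\int_{\Om'_\beta}P_{\Om'_\beta}(z,x)(\psi-Vg_\beta)\,dz\ge c-CZ_f(y).
\]
It remains to choose $c_0$ small and to use \eqref{lin}.
\end{proof}

\begin{lemma}\label{l:loc}
Let $Q$ be $q$-open, $E=\bd\setminus Q$, $\xi\in Q$ and $\lambda\in\FM$. There is a
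$q$-open set $Q'\ni\xi$, with $\tilde Q'\subset Q$ and
$\lambda(\tilde Q'\setminus Q')=0$, such that:

{\rm(i)} $\int_{T(Q')}U_E^q\rho\,dx<\infty$, and
$\int_{\Sigma_\beta(Q')}U_E\,dS\to0$ as $\beta\to0$;

{\rm(ii)} if $u\in\CU$ and $\int_{T(Q)}u^q\rho\,dx<\infty$, then
$\sup_{\tau\in\CM(u)}\tau(Q')<\infty$.
\end{lemma}

\begin{proof}
\emph{Construction of $Q'$.} For $k\ge1$ put
\[
B_k=\bd\cap B(\xi,r_k),\qquad E_k=E\cap B_k\setminus B_{k+1},\qquad
c_k=\Capa(E\cap B_k)+4^{-k/(q-1)} .
\]
By \eqref{thin}, $\sum2^kc_k^{q-1}<\infty$. In particular $c_k$ decays
geometrically, and $\epsilon_k=(2^kc_k^{q-1})^{1/q}$ tends to $0$.

Let $w_k=U_{E_k}$, let $f_k$ be given by Lemma~\ref{l:lin} for $w_k$, and put
$Z_k=Z_{f_k}$. By Lemma~\ref{l:cap}, $\av{w_k}+\|f_k\|^{q'}\le Cc_k$. Choose also
$h_k\ge0$ with $\|h_k\|^{q'}\le Cc_k$ and $Z_{h_k}\ge2$ on $E_k$, and then set $h_k$
equal to zero in $B(\xi,r_{k+1}/2)$. By \eqref{far}, this lowers $Z_{h_k}$ on $E_k$
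by at most $C\epsilon_k$. So, for large $k$, the function $Y_k=Z_{f_k+h_k}$ is at
least $1$ on $E_k$.

In $B(\xi,r_{k+1}/2)$ we have $f_k+h_k\le Cr_{k+1}^{-2}$, by \eqref{KO}. Let
$y\in\bd$, $|y-\xi|<r_{k+1}/4$ and $\delta<1/4$. Splitting the integral that defines
$Y_k(y)$ at $|z-y|=\delta r_{k+1}$ and using \eqref{far}, we obtain
$Y_k(y)\le C\delta^2+C_\delta\epsilon_k$. Also $r_{k+l}\le r_{k+1}/4$ for a fixed
$l$ and all large $k$, because $J(r/4)\le CJ(r)$. Hence there is $k_0$ such that
\[
Y_k\ge1\ \text{ on }E_k,\qquad Y_k<c_0/2\ \text{ on }B_{k+l}\qquad(k\ge k_0).
\]
From now on $k\ge k_0$. Choose $t\in(c_0/2,c_0)$ with $\lambda(\{Y_k=t\})=0$ for all
$k$, and put
\[
O=\bigcup_k\{y\in\bd:Y_k(y)>t\}.
\]
This set is open, contains $E\cap B_{k_0}$, and does not contain $\xi$. For large
$j$,
\[
\Capa(O\cap B_j)^{q-1}\le C\Big(\sum_{k>j-l}c_k\Big)^{q-1}
\le C\sum_{k>j-l}2^{(k-j)/2}c_k^{q-1}.
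\]
Multiplying by $2^j$ and summing, we see that $O$ is thin at $\xi$. By (F1),
$\xi\notin\tilde O$. The sets $\{Y_k\ge t\}$ are quasi-closed and have summable
capacities, so their union is quasi-closed. By (F2) it contains $\tilde O$ up to a
null set. Thus $\lambda(\tilde O\setminus O)=0$.

Choose $r<r_{k_0}/4$ with $\lambda(\partial B(\xi,r))=0$, and put
$Q'=(\bd\cap B(\xi,r))\setminus\tilde O$. Then $Q'$ is $q$-open and contains $\xi$.
We have $\tilde Q'\subset\bar B(\xi,r)\setminus O$, so $\tilde Q'\subset Q$ and
$\lambda(\tilde Q'\setminus Q')=0$. Moreover $Z_k\le c_0$ on $Q'$ for all $k$.

\smallskip\emph{Proof of {\rm(i)}.} Put
\[
\Gamma=T(\bd\cap B(\xi,2r)),\qquad
\Gamma_0=\{x\in\Gamma:Z_k(x)\le\tfrac12\text{ for all }k\}.
\]
We have $U_E\le U_{E\setminus B_{k_0}}+\sum_kw_k$. The first term is bounded in
$\Gamma$ and tends to $0$ there, uniformly, as $\rho\to0$. Since
$\sum c_k^{1/q}<\infty$, Lemma~\ref{l:lin} and Minkowski's inequality give
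\begin{equation}\label{G0}
\int_{\Gamma_0}U_E^q\phi\,dx<\infty .
\end{equation}
By the same lemma $T(Q')\subset\Gamma_0$, and the first assertion follows.

If $\tau\in\FM$ is concentrated on $E_k$, then \eqref{L1} gives
\[
\int_{\Sigma_\beta(Q')}w_k\,dS\le C\av{w_k-u_\tau}+\int_{\Sigma_\beta(Q')}\PP[\tau]\,dS .
\]
The last term tends to $0$, by Lemma~\ref{l:conc} applied to
$\bd\setminus\tilde Q'$. The first term on the right is arbitrarily small for
suitable $\tau$. So the left side tends to $0$. It is also at most $Cc_k$, as one
sees by taking $\tau=0$. We may therefore sum over $k$.

\smallskip\emph{Proof of {\rm(ii)}.} Let $x\in\Sigma_\beta$ and
$S=\bd\cap B(\sigma(x),\beta)$. We claim that
\begin{equation}\label{alt}
u(x)^q\le C\beta^{-n}\int_{\Sigma_\beta(Q\cap S)}u^q\,dS+CU_E(x)^q .
\end{equation}
If $|Q\cap S|\ge|S|/2$, this follows from Harnack's inequality. Otherwise take
$\tau=a\beta^{-2/(q-1)}\chi_{E\cap S}\,dS$ with $a>0$. By \eqref{ker} and
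\eqref{Pchi}, $\GG[\PP[\chi_S]^q](x)\le C\beta^2$. Hence
\[
U_E(x)\ge u_\tau(x)\ge\PP[\tau](x)-\GG[\PP[\tau]^q](x)\ge(ca-Ca^q)\beta^{-2/(q-1)} .
\]
For a small fixed $a$, the right side is at least $c\,u(x)$ by the
Keller--Osserman estimate. This proves \eqref{alt}. Integrating it and using
\eqref{G0}, we find $\int_{\Gamma_0}u^q\phi<\infty$.

Now let $\tau\in\CM(u)$ be concentrated on $Q'$. By \eqref{green},
$c\,\tau(Q')\le\av{u_\tau}+\int u_\tau^q\phi$. We bound the last integral
independently of $\tau$. Outside $\Gamma$ we use \eqref{KO}. In $\Gamma_0$ we use
$u_\tau\le u$. The remaining points lie in $\bigcup_k\{Z_k>\frac12\}$. Apply
Lemma~\ref{l:test} to $f_k$, with $\theta=0$ on $(-\infty,\frac14]$ and $\theta=1$
on $[\frac12,\infty)$. The boundary integral vanishes, so
$\int_{\{Z_k>1/2\}}u_\tau^q\phi\le Cc_k$, and these bounds are summable.
\end{proof}

\begin{corollary}\label{c:comp}
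Let $Q$ be $q$-open and $\tau,\lambda\in\FM$. If
$u_\tau\le u_\lambda+2U_{\bd\setminus Q}$, then $\tau(Q)\le\lambda(\bd)$.
\end{corollary}

\begin{proof}
Let $A$ be a finite union of sets $Q'$ given by Lemma~\ref{l:loc}. By part (i) of
that lemma and Lemma~\ref{l:conc},
\[
\tau(A)=\lim_{\beta\to0}\int_{\Sigma_\beta(A)}u_{\tau\chi_A}\,dS
\le\lim_{\beta\to0}\int_{\Sigma_\beta}u_\lambda\,dS=\lambda(\bd).
\]
By (F3), countably many of the sets $Q'$ cover $Q$ up to a null set.
\end{proof}

\section{The precise boundary trace}\label{s:trace}

Call a nonempty set $\CM\subset\FM$ an \emph{ideal} if it is upward directed and
contains every measure dominated by one of its elements. To an ideal we associate
the solution and the diffuse measure
\begin{equation}\label{ideal}
u=\sup_{\tau\in\CM}u_\tau,\qquad m(A)=\sup_{\tau\in\CM}\tau(A).
\end{equation}
By Theorem~\ref{t5}, every $u\in\CU$ arises in this way, from $\CM=\CM(u)$.

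If $Q$ is $q$-open and $m(Q)<\infty$, then $m\chi_Q$ is an increasing limit of
elements of $\CM$. Splitting each $\tau\in\CM$ into its parts on and off $Q$, we get
\begin{equation}\label{sand}
u_{m\chi_Q}\le u\le u_{m\chi_Q}+U_{\bd\setminus Q} .
\end{equation}

\begin{lemma}\label{l:hb}
Let $u,m$ be given by \eqref{ideal}, and let $\tau\in\FM$. Then $u_\tau\le u$ if
and only if $\tau\le\bar m$.
\end{lemma}

\begin{proof}
If $u_\tau\le u$, then \eqref{sand} and Corollary~\ref{c:comp} give
$\tau(Q)\le m(Q)$ for every $q$-open $Q$. Hence $\tau\le\bar m$.

Conversely, let $\tau\le\bar m$. We may assume that $\tau$ has finite energy. We
claim that $\PP[\tau]$ lies in the closure, in $L^q(\Om,\phi\,dx)$, of the convex set
\[
\{\PP[\lambda]:\lambda\in\CM\text{ has finite energy}\}.
\]
If not, the Hahn--Banach theorem gives a number $a$ and a signed function $f$, with
$\|f\|<\infty$, such that $Y=|\dn\phi|Z_f$ satisfies
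\[
\int Y\,d\lambda\le a<\int Y\,d\tau\qquad
\text{for all }\lambda\in\CM\text{ of finite energy}.
\]
Replacing $\lambda$ by $\lambda\chi_{\{Y>0\}}$, we get $\int Y_+\,d\lambda\le a$. By
monotone approximation this holds for all $\lambda\in\CM$, so $\int Y_+\,dm\le a$.
For $t>0$ the set $\{Y>t\}$ is quasi-open, and by (F2) it is $q$-open up to a null
set. Hence $\tau(\{Y>t\})\le m(\{Y>t\})$. Integrating in $t$ gives
$\int Y_+\,d\tau\le a$, a contradiction.

So $\PP[\lambda_j]\to\PP[\tau]$ in $L^q(\Om,\phi\,dx)$ for some $\lambda_j\in\CM$.
Along a subsequence, $u_{\lambda_j}$ converges locally uniformly to a solution
$v\le u$. Since $u_{\lambda_j}\le\PP[\lambda_j]$, it also converges in
$L^q(\Om,\phi\,dx)$. Therefore $v+\GG[v^q]=\PP[\tau]$, that is, $v=u_\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Represent $u$ as in \eqref{ideal}, by any ideal, and let $\xi\in\bd$.

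Suppose first that $m(Q)=\infty$ for every $q$-open $Q\ni\xi$. For such a $Q$ and
every $\tau\in\CM$, Lemma~\ref{l:conc} applied to $\tau\chi_Q$ gives
$\liminf\int_{\Sigma_\beta(Q)}u\,dS\ge\tau(Q)$. So the limit is infinite. By
Lemma~\ref{l:loc}(ii), $\int_{T(Q)}u^q\rho$ is infinite too. Thus (a) holds.

Suppose next that $m(Q)<\infty$ for some $q$-open $Q\ni\xi$. Let $Q'$ be given by
Lemma~\ref{l:loc} with $\lambda=m\chi_Q$, and put $w=u_{m\chi_{Q'}}$. By
\eqref{sand} and Lemma~\ref{l:loc}(i), $\int_{T(Q')}u^q\rho<\infty$. Since
$\lambda(\tilde Q'\setminus Q')=0$, we also have
\[
0\le u-w\le\PP[\lambda\chi_{\bd\setminus\tilde Q'}]+U_{\bd\setminus Q} .
\]
Lemmas \ref{l:conc} and \ref{l:loc}(i) now show that
\[
\int_{\Sigma_\beta}\big|u\chi_{\Sigma_\beta(Q')}-w\big|\,dS\to0 .
\]
Hence $\int_{\Sigma_\beta(Q')}u\,dS\to m(Q')$, and (b) holds. Moreover
$u^{Q'}_\beta\to w$ locally uniformly, because the difference of two solutions is
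bounded by the Poisson integral of the modulus of the difference of their data.

Consequently $\CR(u)$ is the union of the $q$-open sets of finite $m$-measure, and
it is $q$-open. By the preceding paragraph and Lemma~\ref{l:reg}, the measure
$\mu_0=m\chi_{\CR(u)}$ has all the properties stated in Theorem~\ref{t2}.

To prove that $\mu_0$ is unique, let $Q$ be any $q$-open set such that $u^Q_\beta$
converges to a moderate solution $w$. Then $w\le u$, so $\tr w\le\bar m$ by
Lemma~\ref{l:hb}. If $\tau\in\CM$ is concentrated on $Q$, then
$u^Q_\beta\ge(u_\tau)^Q_\beta\to u_\tau$ by Lemma~\ref{l:conc}. So
$\tr w\ge m\chi_Q$. It follows that $m(Q)<\infty$ and $(\tr w)\chi_Q=m\chi_Q$. By
Lemma~\ref{l:reg} and (F3), this determines $\mu_0$.
\end{proof}

The measure $\bar m$ agrees with $\bar\mu_0$ on subsets of $\CR(u)$, and it is
infinite on every set that meets $\mathcal S(u)$. We have thus shown that
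\begin{equation}\label{main}
\tr u=\bar m\qquad\text{whenever }u,m\text{ are given by \eqref{ideal}}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t4}]
Every trace is $q$-perfect, by \eqref{main} and Lemma~\ref{l:reg}. By
Theorem~\ref{t5}, Lemma~\ref{l:hb} and \eqref{main}, every $u\in\CU$ is
$\sigma$-moderate and satisfies
\begin{equation}\label{rep}
u=\sup\{u_\tau:\ \tau\in\FM,\ \tau\le\tr u\}.
\end{equation}
So a solution is determined by its trace.

Let $\nu$ be $q$-perfect, and let $u,m$ be associated with the ideal
$\CM=\{\tau\in\FM:\tau\le\nu\}$. If $Q\in\mathcal F_\nu$, then $\nu\chi_Q$ is
diffuse, and so $m\chi_Q=\nu\chi_Q$. By outer regularity, $\nu$ is infinite on every
Borel set that meets $F$. Hence $\CM$ contains every element of $\FM$ concentrated
on $F$.

We claim that $m(Q)=\nu(Q)$ for every Borel $q$-open set $Q$. Since $m\le\nu$, we
may assume $m(Q)<\infty$. Then $Q\cap F$ is null; otherwise it would carry elements
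of $\CM$ of arbitrarily large mass. By (F3), $Q$ is, up to a null set, the union of
an increasing sequence of subsets $Q_j\in\mathcal F_\nu$. As $\nu$ is $q$-perfect,
\[
\nu(Q)=\lim\nu(Q_j)=\lim m(Q_j)=m(Q).
\]
This proves the claim. Outer regularity now gives $\bar m=\nu$, so $\tr u=\nu$.

It remains to show that $u$ is the solution $U$ of \eqref{U}. For $\tau\in\CM$,
(F3) gives $u_{\tau\chi_{\bd\setminus F}}\le v$, and so $u_\tau\le v+U_F$. Thus
$u\le U$. Conversely, let $u_\tau\le U$ and $Q\in\mathcal F_\nu$. Since $v\le u$ and
$F\subset\bd\setminus Q$, \eqref{sand} gives
\[
u_\tau\le v+U_F\le u_{\nu\chi_Q}+2U_{\bd\setminus Q}.
\]
By Corollary~\ref{c:comp}, $\tau(Q)\le\nu(Q)$. By outer regularity $\tau\le\nu$, and
so $u_\tau\le u$. Theorem~\ref{t5}, applied to $U$, gives $U\le u$.
\end{proof}

\noindent\emph{Maximality of $U_F$.} Let $F$ be $q$-closed. By \eqref{main}, the
trace of $U_F$ vanishes on $\bd\setminus F$. By \eqref{rep}, $U_F$ is the largest
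solution with this property. If $K$ is compact and $u$ vanishes continuously on
$\bd\setminus K$, then every $\tau\in\CM(u)$ is supported in $K$, and
Theorem~\ref{t5} gives $u\le U_K$. So $U_K$ is the classical maximal solution.
Finally, $U_F=\sup\{U_K:K\subset F\text{ compact}\}$ by inner regularity of finite
measures. Hence the same $U_F$ is obtained whether vanishing on $\bd\setminus F$ is
defined through the trace or through approximation by compact subsets of $F$.

\end{document}
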